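\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{The repetition threshold for binary rich words, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite word is rich if it has as many distinct nonempty palindromic factors as its length allows, and an infinite word is rich if its factors are. Currie, Mol, and Rampersad described the structure of the infinite $14/5$-free binary rich words, and deduced that the least critical exponent of an infinite binary rich word is $2+\sqrt2/2$. Their argument depends on computer searches and on the theory of Sturmian words. We give short proofs of both theorems that need neither. The only result we quote is the characterization of rich words by complete returns to palindromes.
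\end{abstract}

\section{Introduction}

Write $u^R$ for the reversal of a word $u$, and call $u$ a \emph{palindrome} if $u=u^R$. Droubay, Justin, and Pirillo~\cite{DJP01} observed that $u$ has at most $|u|$ distinct nonempty palindromic factors. When this bound is attained, $u$ is \emph{rich}. An infinite word is \emph{rich} when each of its finite factors is.

If $u$ has period $p$, then $|u|/p$ is an \emph{exponent} of $u$. A word is \emph{$\alpha$-free} if all exponents of its factors are less than $\alpha$, and \emph{cube-free} means $3$-free. The supremum of these exponents is its \emph{critical exponent}. The \emph{repetition threshold} of a class of infinite words is the infimum of their critical exponents. This notion goes back to Dejean~\cite{Dej72}, and Vesti~\cite{V17} asked for its value on rich words.

Baranwal and Shallit~\cite{BS19} used the theorem prover Walnut to show that a certain binary word is rich and has critical exponent $2+\sqrt2/2$, and they conjectured that this is optimal. Currie, Mol, and Rampersad~\cite{CMR20} settled the conjecture with the two theorems below. Here $\Sigma_k=\{0,\dots,k-1\}$, and $f,g,h$ are the morphisms
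\[
\begin{array}{lll}
f(0)=0, & f(1)=01, & f(2)=011,\\
g(0)=011,\quad & g(1)=0121,\quad & g(2)=012121,\\
h(0)=01, & h(1)=02, & h(2)=022.
\end{array}
\]

\begin{theorem}[\cite{CMR20}]\label{structure}
If $w\in\Sigma_2^\omega$ is rich and $14/5$-free, then for each $n\geq1$ there is a word $u\in\Sigma_3^\omega$ such that $f(h^n(u))$ or $f(g(h^n(u)))$ is a suffix of $w$.
\end{theorem}

\begin{theorem}[\cite{CMR20}]\label{threshold}
The class of infinite binary rich words has repetition threshold $2+\sqrt2/2$.
\end{theorem}

The original proof of Theorem~\ref{structure} uses a table of thirteen forbidden factors obtained by computer backtracking, some further searches, and three trees of cases. Theorem~\ref{threshold} is then derived with the help of continued fractions and known results on Sturmian and Rote words. The ternary threshold has since been found by Currie, Mol, and Peltom\"aki~\cite{CMP25}. Recently Dvo\v{r}\'akov\'a, Mol, and Pelantov\'a~\cite{DMP26} automated this style of argument, shortening the ternary proof and solving the quaternary case. Both papers use a computer, and both cite~\cite{CMR20} for the binary case. We know of no earlier proof of either theorem by hand.

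We prove both theorems, including the upper bound in Theorem~\ref{threshold}, from the following fact alone. A \emph{complete return} to a nonempty word $p$ is a word with exactly two occurrences of $p$, one as a prefix and one as a suffix.

\begin{theorem}[{Glen, Justin, Widmer, and Zamboni~\cite[Theorem~2.14]{GJWZ09}}]\label{returns}
A word is rich if and only if each of its factors that is a complete return to a nonempty palindrome is a palindrome.
\end{theorem}

The idea is to pass at the outset to the sequence of differences modulo $2$, and to look at its runs of $1$'s. Richness forces all runs of odd length to have the same length. Apart from one exceptional case, this yields a desubstitution over two letters, which can be repeated indefinitely. The same desubstitution gives the lower bound, and also the richness and the exponent of an extremal word.

Several ingredients are borrowed. The difference map is the link between Rote words and Sturmian words~\cite{Rot94}. Following an observation of Pelantov\'a, it is applied in~\cite{CMR20} to the two extremal words, after the structure theorem has been proved. Our morphisms $\tau_1$ and $\tau_3$ are conjugates of the morphisms $\xi$ and $\eta\circ\xi$ used there, and the overall plan of repeated desubstitution is also taken from that paper. The parity condition on repetitions appears in~\cite{CMR20,DMP20}, and the passage of richness to preimages is modelled on~\cite{BPS11}. Using a palindromic return to carry the context of one occurrence to the next is also the mechanism of the Compatibility Lemma of~\cite{DMP26}. Lemma~\ref{reduce} is a form of the standard reduction of bispecial factors~\cite{Cas97,Klo12}. Our contribution is to run the whole argument on the difference sequence, with Lemmas~\ref{runs} and~\ref{exception} in place of the searches.

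\section{A structure theorem}

For a nonempty binary word $w=w_0w_1w_2\cdots$, finite or infinite, let $\Delta(w)=x_0x_1\cdots$, where $x_i=(w_i+w_{i+1})\bmod 2$. Thus $\Delta(w)$ determines $w$ up to complementation. A finite binary word is \emph{even} or \emph{odd} according to its number of $1$'s.

An \emph{even repetition} of an infinite binary word $x$ is a pair $(z,b)$ such that $z$ is nonempty and even, and $zb$ is a factor of $x$ that begins with $b$. The word $b$ may be empty. The \emph{exponent} of $(z,b)$ is defined to be
\[
1+\frac{|b|+1}{|z|}.
\]
We call $(z,b)$ an \emph{even return} if there is no nonempty proper even prefix $z'$ of $z$ such that $z'b$ is a prefix of $zb$.

\begin{lemma}\label{dictionary}
Let $w\in\Sigma_2^\omega$ and $x=\Delta(w)$.
\begin{enumerate}
\item The exponents greater than $1$ of factors of $w$ are exactly the exponents of the even repetitions of $x$.
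\item The word $w$ is rich if and only if $zb$ is a palindrome whenever $(z,b)$ is an even return of $x$ and $b$ is an even palindrome.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $i<i'$ and $z=x_i\cdots x_{i'-1}$. Then $w_i=w_{i'}$ exactly when $z$ is even. So $w$ has the same factor $p$ of length $m+1$ at positions $i$ and $i'$ if and only if $z$ is even and $x$ has the same factor $b$ of length $m$ at these positions. In that case $b=\Delta(p)$, and $w_i\cdots w_{i'+m}$ has period $|z|$, length $|z|+|b|+1$, and difference word $zb$. This proves (1). It also shows that $w_i\cdots w_{i'+m}$ is a complete return to $p$ exactly when $(z,b)$ is an even return.

Since $\Delta$ commutes with reversal, a nonempty word is a palindrome if and only if its difference word is an even palindrome. Now (2) follows from Theorem~\ref{returns}.
\end{proof}

Call $x\in\Sigma_2^\omega$ \emph{admissible} if $x=\Delta(w)$ for some rich cube-free word $w$. Suffixes of admissible words are admissible. An admissible word avoids
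\begin{equation}\label{avoid}
00=\Delta(000),\qquad 11111=\Delta(010101),\qquad 11011011=\Delta(010010010).
\end{equation}

For $j\in\{1,3\}$, define a morphism $\tau_j$, and a map $T_j$ on finite words, by
\[
\tau_j(0)=1^j01,\qquad \tau_j(1)=1^j0,\qquad T_j(b)=\tau_j(b)\,1^j01^j.
\]
In other words,
\begin{equation}\label{shape}
T_j(b_1\cdots b_m)=1^j\,0\,1^{k_1}\,0\cdots 1^{k_m}\,0\,1^j,
\qquad\text{where }
k_i=\begin{cases}j+1&\text{if }b_i=0,\\ j&\text{if }b_i=1.\end{cases}
\end{equation}
Both $\tau_j$ and $T_j$ preserve parity, because $j$ is odd. By~\eqref{shape}, $T_j(b)$ is a palindrome if and only if $b$ is. Note also that $T_j(zb)=\tau_j(z)T_j(b)$.

\begin{lemma}\label{lift}
Let $y\in\Sigma_2^\omega$. The even repetitions of $\tau_j(y)$ with second component $T_j(b)$ are exactly the pairs $(\tau_j(z),T_j(b))$, where $(z,b)$ is an even repetition of $y$. Such a pair is an even return if and only if $(z,b)$ is.
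\end{lemma}

\begin{proof}
In $\tau_j(y)$, the image of each letter $a$ contains a single $0$, located $j$ places from its start. The run of $1$'s after this $0$ has length $j+1$ if $a=0$, and length $j$ if $a=1$. By~\eqref{shape}, the word $T_j(b)$ therefore occurs exactly at the positions $|\tau_j(u)|$ for which $ub$ is a prefix of $y$. Both claims follow, since $\tau_j$ preserves parity.
\end{proof}

\begin{lemma}\label{descent}
If $\tau_j(y)$ is admissible, then $y$ is admissible and avoids $1111$.
\end{lemma}

\begin{proof}
We use Lemmas~\ref{dictionary} and~\ref{lift} throughout. Let $(z,b)$ be an even return of $y$, with $b$ an even palindrome. Then $(\tau_j(z),T_j(b))$ is an even return of $\tau_j(y)$, and $T_j(b)$ is an even palindrome. Hence $T_j(zb)$ is a palindrome, and so is $zb$.

Suppose that $y$ has an even repetition $(z,b)$ of exponent at least $3$. After shortening $b$, we may assume that $b$ is $zz$ without its last letter. Then
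\[
|T_j(b)|\geq 2|\tau_j(z)|-(j+2)+(2j+1)\geq 2|\tau_j(z)|,
\]
so $(\tau_j(z),T_j(b))$ has exponent greater than $3$, which is impossible. Thus $y$ is admissible.

Finally, if $y$ contained $1111$, then $(\tau_j(11),T_j(11))$ would be an even repetition of $\tau_j(y)$ of exponent $1+(4j+4)/(2j+2)=3$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{runs}
Every admissible word has a suffix that is of the form $\tau_1(y)$, or is of the form $\tau_3(y)$, or contains $011110$ but not $01110$.
\end{lemma}

\begin{proof}
By~\eqref{avoid}, there is a suffix $01^{k_1}01^{k_2}01^{k_3}\cdots$ with all $k_i\in\{1,2,3,4\}$. Suppose that $k_i$ and $k_\ell$ are odd, with $i<\ell$, and that all terms between them are even. Put $z=01^{k_i}\cdots01^{k_\ell}$. Then $(z,0)$ is an even return, so $z0$ is a palindrome and $k_i=k_\ell$. Hence all odd terms are equal.

If no term is $1$, then no term after the first is $2$, because $11011011$ does not occur. These terms then lie in $\{3,4\}$, which gives a suffix $\tau_3(y)$.

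If some term is $1$, then no term is $3$. Either all terms lie in $\{1,2\}$, which gives a suffix $\tau_1(y)$, or some term is $4$, which gives the last alternative.
\end{proof}

Since $\Delta(0010100)=011110$ and $\Delta(001011)=01110$, the following lemma rules out the last alternative for $14/5$-free words. This is the only step of the structure theorem where the constant $14/5$ matters.

\begin{lemma}\label{exception}
Let $w\in\Sigma_2^\omega$ be rich and $14/5$-free. If $w$ contains $0010100$, then it contains $001011$.
\end{lemma}

\begin{proof}
Suppose not. Passing to a suffix, assume that $w$ begins with $0010100$. We claim that every occurrence of $101$ is the centre of $0010100$. This holds for the first occurrence. If it holds for one occurrence and there is a next one, then the complete return joining them begins with $10100$. Being a palindrome, it ends with $00101$. The next two letters are $00$, because $w$ contains neither $001011$ nor the cube $010101$. This proves the claim.

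As $w$ is cube-free, each occurrence of $00$ begins one of $00100$, $00110$, $00101$. By the claim, the last two continue as $001100$ and $0010100$. So $w$ is a concatenation of the \emph{blocks}
\[
001,\qquad 0011,\qquad 00101.
\]
Every block begins with $001$ and ends with $1$, and $00$ occurs only at the start of a block. For each block $X$, the word $X00$ is a palindrome. If $X,Y,Z$ are the three blocks in any order, then none of the following appears in the sequence of blocks after its first term.
\begin{itemize}
\item $XX$: The factor $1XX001$ would have exponent $2+4/|X|\geq14/5$.
\item $XYXYX$: The factor $1XYXYX001$ would have exponent $3-(|Y|-4)/|XY|\geq 23/8>14/5$.
\item $XYZX$ and $XYZYZX$: Followed by $00$, each is a complete return to $X00$. It begins with $XY00$ while its reversal begins with $XZ00$, so it is not a palindrome.
\end{itemize}

By the first two items, three distinct blocks $XYZ$ appear consecutively after the first term. The next block is neither $Z$ nor $X$, so it is $Y$. The one after that is not $Y$. It is not $Z$ either, since no block can follow $XYZYZ$. Hence $XYZ$ is followed by $YX$. The word $XYZYX$ again ends in three distinct blocks, so the argument repeats forever. Thus $w$ ends in $(XYZY)^\omega$, a contradiction.
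\end{proof}

\begin{proposition}\label{tower}
Let $w\in\Sigma_2^\omega$ be rich and $14/5$-free. There is $j\in\{1,3\}$ such that, for every $n\geq0$, the word $\Delta(w)$ has a suffix $\tau_j(\tau_1^n(y_n))$ with $y_n$ admissible and avoiding $1111$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{runs} to $\Delta(w)$. Its last alternative is excluded by Lemma~\ref{exception}, applied to a suffix of $w$ or of its complement. So $\Delta(w)$ has a suffix $\tau_j(y_0)$, and $y_0$ is as required by Lemma~\ref{descent}.

Given $y_n$, apply Lemma~\ref{runs} to it. The last alternative is excluded because $y_n$ avoids $1111$. For the same reason, a suffix $\tau_3(y)$ would force $y=1^\omega$, contrary to Lemma~\ref{descent} and~\eqref{avoid}. So $y_n$ has a suffix $\tau_1(y_{n+1})$, and $y_{n+1}$ is as required by Lemma~\ref{descent}.
\end{proof}

Theorem~\ref{structure} now follows by a change of notation.

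\begin{proof}[Proof of Theorem~\ref{structure}]
Let $\sigma_j$ be the morphism $0\mapsto01^{j+1}$, $1\mapsto01^j$. It preserves parity, and $\tau_j(y)=1^j\sigma_j(y)$ for every infinite word $y$. By Proposition~\ref{tower}, some suffix $w'$ of $w$ satisfies $\Delta(w')=\sigma_j(\sigma_1^n(y))$ with $y$ admissible. Deleting an odd prefix of $y$ replaces $w'$ by a suffix that begins with the other letter, so we may assume that $w'$ begins with $0$.

As in~\cite{CMR20}, let $\lambda$ be the morphism $0\mapsto0$, $1\mapsto11$, $2\mapsto101$. Checking on letters, we find that
\[
\lambda(a)=\Delta(f(a)0),\qquad \sigma_1\circ\lambda=\lambda\circ h,\qquad \sigma_3\circ\lambda=\lambda\circ g.
\]
The first identity gives $\Delta(f(v))=\lambda(v)$ for all $v\in\Sigma_3^\omega$. Since $y$ avoids $00$, each suffix of $y$ begins with $0$, $11$, or $101$, and so $y=\lambda(u)$ for some $u\in\Sigma_3^\omega$. Hence $\Delta(w')=\lambda(v)=\Delta(f(v))$, where $v=h^n(h(u))$ if $j=1$, and $v=g(h^n(u))$ if $j=3$. Both $w'$ and $f(v)$ begin with $0$, so they are equal.
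\end{proof}

\section{The repetition threshold}

We need two facts about lengths. Call two words \emph{anagrams} if each letter occurs equally often in both; morphisms preserve this relation. First, since $1^j01^j01$ is an anagram of $\tau_j(01)$,
\begin{equation}\label{anagram}
T_j(b)01\ \text{ is an anagram of }\ \tau_j(b01).
\end{equation}
Second, let $\varphi$ be $\tau_1^n$ or $\tau_3\circ\tau_1^n$, where $n\geq0$, and put $p=|\varphi(0)|$ and $q=|\varphi(1)|$. Then
\begin{equation}\label{pell}
p\leq2q\qquad\text{and}\qquad |p-\sqrt2\,q|<1.
\end{equation}
Indeed, for $n=0$ the pair $(p,q)$ is $(1,1)$ or $(5,4)$. Increasing $n$ by one replaces it with $(p+2q,\,p+q)$, which multiplies $p-\sqrt2\,q$ by $1-\sqrt2$.

\begin{proposition}\label{lower}
Every rich word $w\in\Sigma_2^\omega$ has critical exponent at least $2+\sqrt2/2$.
\end{proposition}

\begin{proof}
Since $14/5>2+\sqrt2/2$, we may assume that $w$ is $14/5$-free. Take $j$ and $y_n$ from Proposition~\ref{tower}, and let $\varphi=\tau_j\circ\tau_1^n$. The word $y_n$ contains $0$, so it has the even repetition $(0,\varepsilon)$. Applying Lemma~\ref{lift} and~\eqref{anagram} $n+1$ times, we obtain an even repetition $(\varphi(0),b)$ of $\Delta(w)$ in which $b01$ is an anagram of $\varphi(01)$. Thus $|b|+2=p+q$, and by Lemma~\ref{dictionary}, $w$ has a factor of exponent
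\[
1+\frac{p+q-1}{p}=2+\frac{q-1}{p}.
\]
By~\eqref{pell}, this tends to $2+\sqrt2/2$ as $n\to\infty$.
\end{proof}

For the upper bound, write $\tau=\tau_1$ and $T=T_1$, so that $\tau(0)=101$ and $\tau(1)=10$. Let
\[
s=\tau^\omega(1)=101011010110\cdots
\]
be the fixed point of $\tau$, and let $r$ be a binary word with $\Delta(r)=s$. The next lemma lets us argue by induction on the even repetitions of $s$.

\begin{lemma}\label{reduce}
Let $(z,b)$ be an even repetition of $s$ with $b\notin\{\varepsilon,1\}$. Then there are words $u,v$ and an even repetition $(z',b')$ of $s$ such that $|b'|<|b|$, the word $\tau(z')$ is an anagram of $z$, and
\[
T(b')=ubv,\qquad T(z'b')=uzbv.
\]
If $b$ is a palindrome, then $v=u^R$. If $(z,b)$ is an even return, then so is $(z',b')$.
\end{lemma}

\begin{proof}
The word $s$ begins with $10$ and avoids $00$ and $111$. So every $0$ in $s$ is the centre of $101$, and every $11$ is the centre of $101101$. Let $u$ be $1$, $10$, or $\varepsilon$ according as $b$ begins with $0$, $11$, or $10$. Symmetrically, let $v$ be $1$, $01$, or $\varepsilon$ according as $b$ ends with $0$, $11$, or $01$. Then every occurrence of $b$ in $s$ extends to $ubv$, and $v=u^R$ if $b$ is a palindrome.

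The word $ubv$ begins with $10$, ends with $01$, and avoids $00$ and $111$. By~\eqref{shape}, it equals $T(b')$ for some $b'$, and so has $|b'|+1$ zeros. The number of zeros in $uv$ is at most the number of ones in $b$, so $ubv$ has at most $|b|$ zeros. Hence $|b'|<|b|$.

Suppose that a word $t$ leads from the start of one occurrence of $b$ to the start of a later one. The word $\hat t$ that leads between the starts of the corresponding occurrences of $ubv$ satisfies $\hat tu=ut$, so it is an anagram of $t$ and has the same parity. Therefore $(\hat z,T(b'))$ is an even repetition of $s$, and it is an even return if $(z,b)$ is. Since $s=\tau(s)$, Lemma~\ref{lift} gives the required $z'$, with $\tau(z')=\hat z$ and $T(z'b')=\hat zubv=uzbv$.
\end{proof}

\begin{proposition}\label{upper}
The word $r$ is rich and $(2+\sqrt2/2)$-free.
\end{proposition}

\begin{proof}
We verify both properties through Lemma~\ref{dictionary}.

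For richness, let $(z,b)$ be an even return of $s$ with $b$ an even palindrome, so that $b\neq1$. We show by induction on $|b|$ that $zb$ is a palindrome. If $b=\varepsilon$, then $z$ has no nonempty proper even prefix, so $z$ is $0$ or $10^k1$ for some $k\geq0$. Otherwise apply Lemma~\ref{reduce}. The word $T(b')=ubu^R$ is an even palindrome, hence so is $b'$. By induction, $z'b'$ is a palindrome. Hence so is $T(z'b')=uzbu^R$, and so is $zb$.

For the exponent, we claim that
\begin{equation}\label{bound}
|\tau^n(b01)|-1<\Bigl(1+\frac{\sqrt2}{2}\Bigr)\,|\tau^n(z)|
\end{equation}
for every even repetition $(z,b)$ of $s$ and every $n\geq0$. The case $n=0$ says that $(z,b)$ has exponent less than $2+\sqrt2/2$, as required. We use induction on $|b|$, for all $n$ at once. Put $p=|\tau^n(0)|$ and $q=|\tau^n(1)|$, and recall~\eqref{pell}.
\begin{itemize}
\item If $b=\varepsilon$, then $z$ contains a $0$ or two $1$'s, so $|\tau^n(z)|\geq p$. The left side of~\eqref{bound} is $p+q-1<(1+\sqrt2/2)\,p$.
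\item If $b=1$, then $z$ begins with $1$ and is even, so $|\tau^n(z)|\geq2q$. The left side of~\eqref{bound} is $p+2q-1<(1+\sqrt2/2)\,2q$.
\item Otherwise, take $(z',b')$ from Lemma~\ref{reduce}. Then $|\tau^n(z)|=|\tau^{n+1}(z')|$, and by~\eqref{anagram},
\[
|\tau^n(b01)|\leq|\tau^n(T(b')01)|=|\tau^{n+1}(b'01)|.
\]
So~\eqref{bound} follows from the induction hypothesis for $(z',b')$ and $n+1$.\qedhere
\end{itemize}
\end{proof}

Propositions~\ref{lower} and~\ref{upper} together prove Theorem~\ref{threshold}.

\section{Future prospects}

The first two paragraphs of the proof of Lemma~\ref{exception} use only richness and cube-freeness. So an infinite cube-free binary rich word either satisfies the conclusion of Theorem~\ref{structure}, or has a suffix that is, up to complementation, a concatenation of $001$, $0011$, and $00101$. A closer study of the second case should show how far the constant $14/5$ can be raised.

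The extremal ternary and quaternary rich words also have symmetries other than reversal~\cite{DMP26}. It would be interesting to know whether factoring these out, as $\Delta$ factors out complementation, leads to proofs by hand over those alphabets.

\end{document}
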